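\documentclass{amsart}

\usepackage{enumerate,amssymb}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{mdef}{Definition}

\newcommand{\logic}[1]{{\ensuremath{\mathbf{#1}}}}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\verum}{\mathsf{true}}
\newcommand{\mnot}{{\sim}}
\newcommand{\den}{\mathsf{den}}
\newcommand{\code}[1]{\langle #1\rangle}

\title[The Undecidability of Variable Sharing]{Word Problems, Maximal Relevant Logics, and the Undecidability of Variable Sharing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\'Swirydowicz proved that the relevant logic \logic{R} has exactly two maximal extensions with the \emph{variable sharing property}, each given by a finite matrix. It is therefore decidable whether adding finitely many axioms to \logic{R} preserves variable sharing. We settle the corresponding questions for the logic of entailment \logic{E}, for the contraction-free logic \logic{RW}, and for all of their sublogics. Over each of these, variable sharing is undecidable, there are continuum many maximal extensions with variable sharing, and some finitely axiomatized extension has variable sharing although no finite matrix can show that it does. Among the standard relevant logics, then, \logic{R} is the only one over which variable sharing can be decided.
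\end{abstract}

\maketitle

\section{Introduction}

The variable sharing property demands that the antecedent and consequent of every provable conditional have an atom in common. \citet{belnap1960} established it for \logic{E} using an eight-element matrix, and the same matrix works for \logic{R}.\footnote{For background on the logics discussed here, see \citet{anderson1975} and \citet{routley1982}.} It has served since as the basic test of relevance, and \citet{standefer2025} has proposed making it the definition: a relevant logic is a set of formulas that has variable sharing and is closed under substitution, modus ponens, and adjunction. We will use the word `relevant' in this sense.

Suppose we fix a base logic \logic{L} and consider strengthening it. Three questions arise.

\medskip
\noindent\emph{Decision:} Is there an algorithm that tells us, given finitely many new axioms, whether adding them to \logic{L} gives a relevant logic?

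\medskip
\noindent\emph{Finite Matrices:} When the result is relevant, can this always be shown in Belnap's way, with a finite matrix?

\medskip
\noindent\emph{Maximality:} How many maximal relevant logics contain \logic{L}?

\medskip
\noindent For \logic{R}, all three are answered by a theorem of \citet{swirydowicz1999}: the only maximal relevant extensions of \logic{R} are the logic of Belnap's matrix and the logic of a six-element matrix from \citet{routley1982}. So new axioms preserve relevance just in case one of these two matrices validates all of them.

Much less has been known about other base logics. \citet{robles2012} describe a general class of matrices that guarantee variable sharing. \citet{mendez2012} show that \logic{T} remains relevant when the mingle axiom is added. Since \logic{R} does not, there is at least a third maximal relevant logic. But as far as we know, none of the three questions has been answered for \logic{E}, for \logic{T}, for \logic{RW}, or for the basic logic \logic{B}.

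We answer them for every logic contained in \logic{E} or in \logic{RW}. This covers \logic{B}, \logic{DW}, \logic{DJ}, \logic{DK}, \logic{DL}, \logic{TW}, \logic{EW}, \logic{T}, \logic{E}, and \logic{RW}, which is to say the standard family apart from \logic{R} itself. In each case there is no algorithm, finite matrices do not suffice, and there are $2^{\aleph_0}$ maximal relevant extensions.

The outline of the undecidability proof is familiar from work on other properties of calculi, such as the disjunction property \citep{chagrov1993}. One writes an instance of an unsolvable problem into the axioms, in such a way that a positive answer destroys the property. The difficulty lies in keeping variable sharing when the answer is negative. Our language has no constants, so the encoded structure must be recoverable from \emph{every} valuation that refutes a certain irrelevant conditional. \'Swirydowicz's theorem shows that this cannot be arranged in \logic{R}. Most of our work goes into arranging it in \logic{E} and in \logic{RW}.

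The paper proceeds as follows. Section~\ref{sec:setup} introduces the logics. In Section~\ref{sec:codings} we define \emph{codings}, which interpret directed graphs in matrices with variable sharing, and we construct one for \logic{E} and one for \logic{RW}. In Section~\ref{sec:answers} we use them to answer the three questions. Section~\ref{sec:conclusion} lists some problems that remain.

\section{Setup}\label{sec:setup}

Formulas are built from countably many atoms, among them $p$, $q$, and $r$, using $\land$, $\lor$, $\to$, and $\neg$. We abbreviate $(A\to B)\land(B\to A)$ by $A\leftrightarrow B$, $\neg(A\to\neg B)$ by $A\circ B$, and $(A\to A)\to A$ by $\Box A$. We put $A^1=A$ and $A^{n+1}=A^n\circ A$. If $F$ is a formula, $F(A)$ is the result of substituting $A$ for $r$ in $F$.

A \emph{logic} is a set of formulas closed under uniform substitution, modus ponens, and adjunction, and $\logic{L}+\Gamma$ is the least logic containing $\logic{L}\cup\Gamma$. A logic is \emph{relevant} when it contains no formula $A\to B$ in which $A$ and $B$ have no common atom. The logic \logic{TW} has the following axioms.\footnote{The affixing and contraposition rules used to present weaker logics such as \logic{B} are derivable in \logic{TW}. Every logic we construct contains \logic{TW}, so it makes no difference whether extensions are required to be closed under those rules.}
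\begin{enumerate}[({A}1)]
\item $A\to A$
\item $A\land B\to A$ and $A\land B\to B$
\item $A\to A\lor B$ and $B\to A\lor B$
\item $A\land(B\lor C)\to(A\land B)\lor(A\land C)$
\item $(A\to B)\land(A\to C)\to(A\to B\land C)$
\item $(A\to C)\land(B\to C)\to(A\lor B\to C)$
\item $\neg\neg A\to A$
\item $(A\to\neg B)\to(B\to\neg A)$
\item $(A\to B)\to((B\to C)\to(A\to C))$
\item $(B\to C)\to((A\to B)\to(A\to C))$
\end{enumerate}
The stronger logics draw on five more.
\begin{itemize}
\item[(A11)] $(A\to(A\to B))\to(A\to B)$
\item[(A12)] $(A\to\neg A)\to\neg A$
\item[(A13)] $((A\to A)\to B)\to B$
\item[(A14)] $\Box A\land\Box B\to\Box(A\land B)$
\item[(A15)] $A\to((A\to B)\to B)$
\end{itemize}
\logic{T} is \logic{TW} with A11 and A12, and \logic{E} is \logic{T} with A13 and A14. Adding A15 to \logic{TW} gives \logic{RW}, and adding it to \logic{T} gives \logic{R}.

A \emph{matrix} $M$ is an algebra for our connectives together with a set of designated elements, and $\Log(M)$ is the set of formulas designated under every valuation. We call $M$ \emph{ordered} when it is a lattice under $\land$ and $\lor$, its designated elements form a filter, and $x\to y$ is designated exactly when $x\leq y$. If $M$ is ordered, then $\Log(M)$ is a logic.

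We will need to reason under a disjunction. The following standard fact lets us do so.

\begin{lemma}\label{lem:cases}
Let \logic{L} be a logic containing \logic{E} or \logic{RW}, let $C$ be a formula, and put $\logic{L}_C=\{A: C\lor A\in\logic{L}\}$. Then $\logic{L}_C$ contains \logic{L} and is closed under adjunction, modus ponens, and substitutions that fix the atoms of $C$. Moreover, the relation that holds between $A$ and $B$ when $A\leftrightarrow B\in\logic{L}_C$ is a congruence on formulas.
\end{lemma}
\begin{proof}
The inclusion follows from A3, closure under adjunction follows from distribution, and the claim about substitutions is immediate. For modus ponens, suppose $C\lor A$ and $C\lor(A\to B)$ are in \logic{L}, and write $D$ for $C\lor B$.

If \logic{L} contains \logic{E}, then it contains $A\land(A\to B)\to B$. Since it also contains $C\lor(A\land(A\to B))$, it contains $D$.

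If \logic{L} contains \logic{RW}, let $\sigma$ be $D\to D$. By adjunction and distribution, \logic{L} contains
\[
G=(C\land\sigma)\lor(A\land\sigma)\quad\text{and}\quad G'=(C\land\sigma)\lor((A\to B)\land\sigma).
\]
Using A3, A9, A10, and A15, \logic{RW} proves $C\to(\sigma\to D)$, $\sigma\to(C\to D)$, and $A\to((A\to B)\to D)$. Strengthening antecedents, it proves $H\to(H'\to D)$ for each disjunct $H$ of $G$ and each disjunct $H'$ of $G'$. By A5 and A6 it proves $G\to(G'\to D)$, so $D\in\logic{L}$.

Finally, $\logic{L}_C$ contains \logic{TW} and is closed under modus ponens and adjunction. This is all that is used in showing that provable equivalence is an equivalence relation respected by each connective.
\end{proof}

\section{Codings}\label{sec:codings}

By a \emph{graph} we mean a pair $(W,S)$ with $W\neq\emptyset$ and $S\subseteq W\times W$. For $Z\subseteq W$, let $\Diamond Z=\{w: wSz\text{ for some }z\in Z\}$. We also fix the formulas
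\[
H_p=(p\lor\neg p)\to(p\lor\neg p),\qquad H_q=(q\lor\neg q)\to(q\lor\neg q),\qquad \tau=H_p\land H_q.
\]
Note that $\tau$ is a theorem of \logic{TW}. Once $p$ and $q$ have been given values in a matrix, we let a formula in $p,q$ stand for its value, and a formula in $p,q,r$ for the function of $r$ that it defines.

\begin{mdef}\label{def:coding}
A \emph{coding} for a logic \logic{L} consists of
\begin{itemize}
\item a conditional $I$ whose antecedent contains only the atom $p$ and whose consequent contains only the atom $q$,
\item formulas $\zero$ and $\one$ in the atoms $p,q$, and
\item formulas $N$ and $D$ in the atoms $p,q,r$,
\end{itemize}
subject to the following requirement. Call an assignment of values to $p$ and $q$ \emph{critical} when it leaves $I$ undesignated. For every graph $(W,S)$ there must be an ordered matrix $M$ such that:
\begin{enumerate}[({C}1)]
\item $\Log(M)$ is relevant and contains \logic{L}.
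\item At each critical assignment, $x\land\tau\leq I$ for every undesignated $x$.
\item At each critical assignment, there is a lattice isomorphism $Z\mapsto[Z]$ from the power set of $W$ onto $\{x\in M:\zero\leq x\leq\one\}$ with $N([Z])=[W\setminus Z]$ and $D([Z])=[\Diamond Z]$.
\end{enumerate}
We say that such an $M$ \emph{codes} the graph.
\end{mdef}

\noindent The five formulas do not depend on the graph. Condition C3 says that any counterexample to $I$ gives us access to the graph, and C2 will let us say with a formula that another formula is undesignated.

\subsection{\logic{E} Has a Coding}

We use the semantics of \citet{routley1982}, with a discrete order and a single normal world. It is convenient to present the ternary relation as a family of binary ones. So consider a set $K$ with an element $o$, an involution $*$, and a relation $R_a\subseteq K\times K$ for each $a\in K$. Write $a\cdot b$ for $\{c:(b,c)\in R_a\}$, and write $R_a;R_b$ for the composite that takes an $R_a$-step and then an $R_b$-step.

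\begin{mdef}
Such a structure is an \emph{\logic{E}-frame} when, for all $a,b,c\in K$:
\begin{enumerate}[({F}1)]
\item $R_o$ is the identity relation.
\item If $(b,c)\in R_a$, then $(c^*,b^*)\in R_a$.
\item If $c\in a\cdot b$, then $R_c\subseteq R_a;R_b$ and $R_c\subseteq R_b;R_a$.
\item If $c\in a\cdot b$, then $c\in d\cdot b$ for some $d\in a\cdot b$.
\item $a\in a\cdot a^*$.
\item $a\in a\cdot o$.
\end{enumerate}
The \emph{matrix of the frame} is the power set of $K$, with intersection, union,
\[
\neg X=\{a:a^*\notin X\},\qquad\text{and}\qquad X\to Y=\{a: R_a[X]\subseteq Y\}.
\]
A set is designated when it contains $o$.
\end{mdef}

\begin{lemma}\label{lem:sound}
The matrix of an \logic{E}-frame is ordered and validates \logic{E}.
\end{lemma}
\begin{proof}
This is the usual soundness argument. The matrix is ordered by F1, so each axiom asserts an inclusion. A1--A7 are immediate. A8 follows from F2, A9 and A10 from the two halves of F3, A11 from F4, and A12 from F5. A13 follows from F6, since $o\in X\to X$.

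For A14 it suffices to show that $\Box X=\{a:a\cdot o\subseteq X\}$. The inclusion from left to right holds because $o\in X\to X$. Conversely, suppose $a\cdot o\subseteq X$, $b\in X\to X$, and $c\in a\cdot b$. By F6 and F3, $(o,c)\in R_c\subseteq R_a;R_b$. So $c\in R_b[a\cdot o]\subseteq X$.
\end{proof}

Now fix a graph $(W,S)$. Take disjoint copies $P=\{w_P:w\in W\}$ and $Q=\{w_Q:w\in W\}$ of $W$ and four further points, and let
\[
K=\{o,e,h,h^*\}\cup P\cup Q.
\]
The involution exchanges $h$ and $h^*$ and fixes everything else. We record the graph in the following sets of loops:
\[
\Lambda_{w_P}=\{(z_Q,z_Q): wSz\},\qquad \Lambda_{w_Q}=\{(w_P,w_P)\}.
\]
Let $R_o$ be the identity, let $R_e=K\times K$, and let
\[
R_h=(K\times\{h\})\cup(\{h^*\}\times K),\qquad R_{h^*}=(K\times\{h^*\})\cup(\{h\}\times K).
\]
For $a\in P$ and $b\in Q$, let
\begin{align*}
R_a&=R_h\cup(P\times P)\cup\{(o,a),(a,o)\}\cup\{(x,e),(e,x):x\in Q\cup\{e\}\}\cup\Lambda_a,\\
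R_b&=R_{h^*}\cup(Q\times Q)\cup\{(o,b),(b,o)\}\cup\{(x,e),(e,x):x\in P\cup\{e\}\}\cup\Lambda_b.
\end{align*}
The points $o$, $h$, and $h^*$ supply variable sharing. The point $e$ makes the frame conditions hold whatever the loops may be.\footnote{On their own, $o$, $h$, and $h^*$ form a frame for Belnap's matrix; compare \citet{maddux2010}. The role of $e$ resembles that of a flexible atom in a relation algebra, for which see \citet{maddux2006}.}

\begin{lemma}\label{lem:frame}
This structure is an \logic{E}-frame.
\end{lemma}
\begin{proof}
F1, F2, F5, and F6 can be read off the definitions. In checking F3 and F4, we use nothing about the sets $\Lambda_a$ except that they consist of loops in the opposite copy of $W$. So we may appeal to the symmetry that exchanges $P$ with $Q$ and $h$ with $h^*$.

For F3, let $c\in a\cdot b$. If $a=o$, then $c=b$ and both composites are $R_b$. If $b=o$, both composites are $R_a$, and $R_c\subseteq R_a$ because $R_e$ is universal, $h\cdot o=\{h\}$, and $a\cdot o=\{a,h\}$ for $a\in P$. So assume $a,b\neq o$. If one of $R_a,R_b$ includes $R_h$ and the other includes $R_{h^*}$, we are done, since
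\[
R_h;R_{h^*}=R_{h^*};R_h=K\times K.
\]
By symmetry, the only case left is $a,b\in P\cup\{h\}$. Since $R_h\subseteq R_h;R_h$, both composites include $R_h$. This suffices if $a$ or $b$ is $h$, because then $a\cdot b=\{h\}$.

So let $a,b\in P$. Then either $c\in P\cup\{h\}$, or $c=o$ and $a=b$. Besides $R_h$, the composite $R_a;R_b$ includes $P\times P$, includes $(Q\cup\{e\})\times(Q\cup\{e\})$ by way of $e$, includes $\{o\}\times P$ by way of $a$, and includes $P\times\{o\}$ by way of $b$. Thus it includes $R_c$ for every $c\in P\cup\{h\}$. It also contains $(x,x)$ for every $x\neq o$, and when $a=b$ it contains $(o,o)$ as well. The same reasoning applies to $R_b;R_a$.

For F4, let $c\in a\cdot b$. If $a=o$, then $c=b$, and we take $d=b$, since $b\in b\cdot b$ for every $b$. If $a\in a\cdot b$, we take $d=a$. This covers $a\in\{e,h,h^*\}$, so by symmetry we may assume $a\in P$. For $b\in P\cup\{o\}$ we again have $a\in a\cdot b$. For $b\in Q\cup\{e,h^*\}$ we have $e\in a\cdot b$, and we take $d=e$. For $b=h$ we have $c=h$, and we take $d=h$.
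\end{proof}

\begin{theorem}\label{thm:E}
\logic{E} has a coding.
\end{theorem}
\begin{proof}
Writing $\one'$ for $H_q\land\neg H_p$, we take
\begin{gather*}
I=(p\land\neg p)\to(q\lor\neg q),\qquad \one=H_p\land\neg H_q,\qquad \zero=\one\land\neg\one,\\
N=\one\land\neg r,\qquad D=\one\land(\one'\land r^2)^2.
\end{gather*}
Given a graph, let $M$ be the matrix of the frame above. By Lemmas~\ref{lem:sound} and~\ref{lem:frame}, it is ordered and validates \logic{E}.

For C1, let $\mathcal{A}$ be the family of sets that contain $h$ but not $h^*$, and $\mathcal{B}$ the family of sets that contain $h^*$ but not $h$. Clearly $\mathcal{A}$ is closed under $\land$, $\lor$, and $\neg$. It is closed under $\to$ because $R_h[X]=\{h\}$ and $R_{h^*}[X]=K$ for $X\in\mathcal{A}$. Likewise $\mathcal{B}$ is closed under all four operations. If $A$ and $B$ have no common atom, give the atoms of $A$ values in $\mathcal{A}$ and those of $B$ values in $\mathcal{B}$. Then $h$ belongs to the value of $A$ but not to that of $B$, so $A\to B\notin\Log(M)$.

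Next we find the critical assignments. The set $X\land\neg X$ is $\{h\}$ for $X\in\mathcal{A}$, is $\{h^*\}$ for $X\in\mathcal{B}$, and is empty otherwise. In the same three cases, $X\lor\neg X$ is $K\setminus\{h^*\}$, $K\setminus\{h\}$, and $K$. So an assignment is critical exactly when one of $p,q$ lies in $\mathcal{A}$ and the other in $\mathcal{B}$.

Suppose first that $p\in\mathcal{A}$ and $q\in\mathcal{B}$. The relation $R_a$ maps $K\setminus\{h^*\}$ into itself exactly when $a\in\{o,h\}\cup P$. From this and its mirror image we obtain
\[
H_p=\{o,h\}\cup P,\qquad H_q=\{o,h^*\}\cup Q,
\]
and so $\tau=\{o\}$, $\one=P$, $\one'=Q$, and $\zero=\emptyset$. If $X$ is undesignated, then $X\land\tau=\emptyset$, which gives C2.

For $Z\subseteq W$, let $Z_P$ and $Z_Q$ be its two copies. Unpacking $X^2=\neg(X\to\neg X)$, a point $a=a^*$ belongs to $X^2$ just in case some $(b,c)\in R_a$ has $b,c^*\in X$. When $a$ lies in one copy of $W$ and $X$ is a subset of the other, such a pair must come from $\Lambda_a$. Hence
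\begin{equation}\label{eq:steps}
Q\land(Z_P)^2=Z_Q\qquad\text{and}\qquad P\land(Z_Q)^2=(\Diamond Z)_P.
\end{equation}
Put $[Z]=Z_P$. Then $N([Z])=[W\setminus Z]$ because $*$ fixes the points of $P$, and $D([Z])=[\Diamond Z]$ by \eqref{eq:steps}. This gives C3.

If instead $p\in\mathcal{B}$ and $q\in\mathcal{A}$, then $\tau$ and $\zero$ are as before, while $\one=Q$ and $\one'=P$. We put $[Z]=Z_Q$ and apply the two equations in \eqref{eq:steps} in the opposite order.
\end{proof}

\subsection{\logic{RW} Has a Coding}

The frames just used do not validate A15, so \logic{RW} needs a different construction. We will put the graph into a commutative semigroup, pass to a lattice of ideals, and then add negation by taking pairs.

Fix a graph $(W,S)$. Let $V_i=W\times\{i\}$ for $i=1,2,3$, and let $V=V_1\cup V_2\cup V_3$. We give colors to certain unordered pairs from $V$. For $v\in V_i$, the loop $\{v,v\}$ has color $i$. Color $4$ goes to all pairs
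\[
\{(w,1),(w,2)\},\qquad\{(w,2),(w,3)\},\qquad\text{and}\qquad\{(w,1),(z,3)\}\text{ with }wSz.
\]
No other pair has a color.

\begin{mdef}
The set $\Sigma$ consists of an element $0$, the members of $V$, and formal powers $c_j^i$ for $1\leq j\leq4$ and $1\leq i\leq j+2$. We multiply as follows:
\begin{itemize}
\item $c_j^i\,c_j^{i'}=c_j^{i+i'}$ if $i+i'\leq j+2$.
\item $vv'=c_j^{j+2}$ if $v,v'\in V$ and $\{v,v'\}$ has color $j$.
\item Every other product is $0$.
\end{itemize}
\end{mdef}

\noindent This multiplication is commutative. It is also associative, since a product of three elements, however bracketed, is $0$ unless all three are powers of the same $c_j$.

An \emph{ideal} is a subset of $\Sigma$ that contains $0$ and is closed under multiplication by members of $\Sigma$. The ideals form a complete distributive lattice, and the elementwise product of two ideals is an ideal. For $n\geq2$,
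\begin{equation}\label{eq:powers}
\Sigma^n=\{0\}\cup\{c_j^i: n\leq i\leq j+2\}.
\end{equation}

Let $U$ be the lattice of ideals with two new elements $\iota<\top$ placed above $\Sigma$. Extend the product commutatively by making $\iota$ the identity and putting $\top\top=\top$ and $\top X=X$ for ideals $X$. Then $U$ is a complete distributive lattice and a commutative monoid, and its product preserves arbitrary joins in each argument. So for $x,y\in U$ there is a largest $z$ with $zx\leq y$, which we call $x\multimap y$. We will use the values
\[
\iota\multimap\iota=\iota,\qquad \top\multimap\iota=\Sigma,\qquad x\multimap\top=\top,
\]
and the fact that $X\multimap y=\top$ whenever $X$ is an ideal and $X\leq y$.

We now apply the twist product construction; see \citet{tsinakis2006}. Let $M=U\times U$, where $(x_1,x_2)\leq(y_1,y_2)$ means that $x_1\leq y_1$ and $y_2\leq x_2$. Define
\[
\neg x=(x_2,x_1),\qquad x\to y=\big((x_1\multimap y_1)\land(y_2\multimap x_2),\;x_1y_2\big),
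\]
and designate the elements above $t=(\iota,\top)$, including $t$ itself.

\begin{lemma}\label{lem:twist}
$M$ is an ordered matrix that validates \logic{RW}.
\end{lemma}
\begin{proof}
$M$ is a distributive lattice and $\neg$ is an order-reversing involution. We have
\[
x\circ y=\big(x_1y_1,\;(x_1\multimap y_2)\land(y_1\multimap x_2)\big).
\]
This operation is commutative and has identity $t$. It is associative because
\[
(x\circ y)\circ z=\big(x_1y_1z_1,\;(x_1y_1\multimap z_2)\land(x_1z_1\multimap y_2)\land(y_1z_1\multimap x_2)\big)
\]
is symmetric in $x,y,z$. The condition $x\circ y\leq\neg z$ is symmetric too, since it says that $x_1y_1\leq z_2$, $x_1z_1\leq y_2$, and $y_1z_1\leq x_2$. Thus $z\circ x\leq y$ iff $x\circ\neg y\leq\neg z$ iff $z\leq x\to y$. Taking $z=t$ shows that $M$ is ordered. We have also shown that $M$ is a distributive commutative residuated lattice, so it validates A1--A6, A9, A10, and A15. A7 is clear, and A8 holds because $x\to\neg y=\neg(x\circ y)=y\to\neg x$.
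\end{proof}

Two elements of $M$ will matter most: $a=(\iota,\iota)$ and $b=(\top,\top)$. Let $I$ now be the formula $(p\land\neg p)^2\to\neg\big((q\land\neg q)^2\big)$.

\begin{lemma}\label{lem:critical}
$M$ satisfies C1 and C2. The critical assignments are those with $\{p,q\}=\{a,b\}$, and at each of them $p\to q=(\Sigma,\top)$.
\end{lemma}
\begin{proof}
We have $\neg a=a\to a=a$ and $\neg b=b\to b=b$, so $\{a\}$ and $\{b\}$ are subalgebras. Also $a\to b=b\to a=(\Sigma,\top)$, which is undesignated. So if $A$ and $B$ have no common atom, we refute $A\to B$ by giving the value $a$ to the atoms of $A$ and $b$ to those of $B$. With Lemma~\ref{lem:twist}, this gives C1.

We claim that $(x\land\neg x)^2\leq t$ whenever $x\notin\{a,b\}$. Write $x\land\neg x=(m,n)$, so that $m=x_1\land x_2$ and $n=x_1\lor x_2$. Its square is $(mm,m\multimap n)$. If $m$ is an ideal, this is $(mm,\top)\leq t$. Otherwise $\{x_1,x_2\}=\{\iota,\top\}$, and the square is $t$. This proves the claim. Since $t\leq a\leq\neg t$ and $t\leq b\leq\neg t$, it follows that $I$ is undesignated exactly when $\{p,q\}=\{a,b\}$.

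At such an assignment, $I=(\Sigma,\top)$ and $\tau=a\land b=t$. If $x$ is undesignated, then $x_1$ is an ideal, so $x\land\tau=(x_1,\top)\leq I$. This gives C2.
\end{proof}

\begin{theorem}\label{thm:RW}
\logic{RW} has a coding.
\end{theorem}
\begin{proof}
It remains to find $\zero$, $\one$, $N$, and $D$ and to verify C3. Fix a critical assignment. Let $\Delta$ be $p\to q$, and write $A\Rightarrow B$ for $(A\to B)\land\Delta$. By Lemma~\ref{lem:critical}, $\Delta=(\Sigma,\top)$. For ideals $X$ and $Y$ we have
\begin{align*}
(X,\top)\land(Y,\top)&=(X\cap Y,\top),\\
(X,\top)\circ(Y,\top)&=(XY,\top),\\
(X,\top)\Rightarrow(Y,\top)&=(\{s\in\Sigma: sX\subseteq Y\},\top).
\end{align*}
In particular, $\Delta^n=(\Sigma^n,\top)$.

Let $\Omega=\{0\}\cup\{c_j^i:i\geq j+1\}$. For every $Y\subseteq V$ the set $Y\cup\Omega$ is an ideal, and we write $\code{Y}$ for $(Y\cup\Omega,\top)$. By \eqref{eq:powers}, $\Sigma^7=\{0\}$, and the elements that annihilate $\Sigma^2$ are those of $V\cup\Omega$. So the formula $B=(\Delta^2\Rightarrow\Delta^7)$ has the value $\code{V}$.

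For $1\leq j\leq4$, let $N_j=B\land(r\Rightarrow\Delta^{j+3})$. The members of $\Omega$ annihilate $V\cup\Omega$, and by \eqref{eq:powers} we have $c_i^{i+2}\in\Sigma^{j+3}$ exactly when $i>j$. Therefore
\[
N_j(\code{Y})=\code{\{v\in V:\text{no pair }\{v,y\}\text{ with }y\in Y\text{ has a color}\leq j\}}.
\]
In particular, $N_3(\code{Y})=\code{V\setminus Y}$, $N_1(\code{V})=\code{V_2\cup V_3}$, and $N_2(\code{V})=\code{V_3}$. So the formulas
\[
B_1=N_3(N_1(B)),\qquad B_2=N_1(B)\land N_3(N_2(B)),\qquad B_3=N_2(B)
\]
have the values $\code{V_1}$, $\code{V_2}$, and $\code{V_3}$. Also, the formula $G=N_3(N_4(r))$ sends $\code{Y}$ to $\code{Y'}$, where $Y'$ consists of $Y$ and all points joined to $Y$ by a pair of color $4$. We take
\[
\zero=N_3(B),\quad \one=B_1,\quad N=B_1\land N_3(r),\quad D=B_1\land G\big(B_3\land G(B_2\land G(r))\big).
\]
Put $[Z]=\code{Z\times\{1\}}$. This is a lattice isomorphism onto the interval from $\code{\emptyset}$ to $\code{V_1}$, and $N([Z])=[W\setminus Z]$. Working outward, the three stages of $D$ send $[Z]$ to $\code{Z\times\{2\}}$, then to $\code{Z\times\{3\}}$, and then to $\code{\Diamond Z\times\{1\}}$. So $D([Z])=[\Diamond Z]$.
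\end{proof}

\section{Variable Sharing over Logics Weaker than \logic{R}}\label{sec:answers}

Throughout this section, \logic{L} is either \logic{E} or \logic{RW}, with the coding given by Theorem~\ref{thm:E} or Theorem~\ref{thm:RW}. Only the conditions in Definition~\ref{def:coding} will be used. We begin with two tools: a way of denying a formula, and a translation from modal logic.

\begin{mdef}
The \emph{denial} of a formula $A$ is $\den(A)=(A\land\tau)\to I$.
\end{mdef}

\begin{lemma}\label{lem:denial}
Let $M$ code a graph, and call a valuation critical when its restriction to $p,q$ is.
\begin{enumerate}[(i)]
\item If $A$ is designated at every critical valuation, then $I\lor A\in\Log(M)$.
\item If $A$ is undesignated at every critical valuation, then $I\lor\den(A)\in\Log(M)$.
\item No relevant logic containing \logic{L} contains both $I\lor A$ and $I\lor\den(A)$.
\end{enumerate}
\end{lemma}
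\begin{proof}
For (i), note that $I$ is designated at every other valuation. Part (ii) follows from (i) and C2. For (iii), suppose $\logic{L}'\supseteq\logic{L}$ contains both formulas. Then $\logic{L}'_I$ contains $A$, $\tau$, and $\den(A)$, so by Lemma~\ref{lem:cases} it contains $I$. Thus $I\lor I$, and hence $I$, belongs to $\logic{L}'$. But the antecedent and consequent of $I$ have no common atom.
\end{proof}

\begin{mdef}
\emph{Modal formulas} are built from $r$ and $\verum$ using $\land$, $\mnot$, and $\Diamond$. In a graph $(W,S)$, we write $\varphi[Z]$ for the set of points at which $\varphi$ is true, in the usual classical sense, when $r$ is true on exactly $Z$. The translation $\sharp$ is given by
\begin{gather*}
r^\sharp=(r\land\one)\lor\zero,\qquad \verum^\sharp=\one,\qquad(\varphi\land\psi)^\sharp=\varphi^\sharp\land\psi^\sharp,\\
(\mnot\varphi)^\sharp=N(\varphi^\sharp),\qquad(\Diamond\varphi)^\sharp=D(\varphi^\sharp).
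\end{gather*}
\end{mdef}

Suppose $M$ codes $(W,S)$ and a critical assignment is fixed. For each $x\in M$, the element $(x\land\one)\lor\zero$ lies between $\zero$ and $\one$, so it is $[Z_x]$ for a unique $Z_x\subseteq W$. Note that $Z_{[Z]}=Z$.

\begin{lemma}\label{lem:translation}
In this situation, $\varphi^\sharp(x)=\big[\varphi[Z_x]\big]$ for every modal formula $\varphi$ and every $x\in M$.
\end{lemma}
\begin{proof}
By induction on $\varphi$, using C3 at each step.
\end{proof}

We will make repeated use of the modal formulas $\mu_n=\Diamond^n\verum\land\mnot\Diamond^{n+1}\verum$. A point satisfies $\mu_n$ just in case the longest walk starting from it has length $n$.

\subsection{Variable Sharing Is Undecidable}

Let $\Pi$ be a finite semigroup presentation. So $\Pi$ has generators $s_1,\dots,s_k$ and finitely many relations $y=z$ between nonempty words. The \emph{word problem} asks, given $\Pi$ and nonempty words $u$ and $v$, whether $u$ and $v$ are equal in the semigroup that $\Pi$ presents. By the reduction from Turing machines in \citet{post1947}, it is $\Sigma^0_1$-complete.

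We turn words into formulas as follows.\footnote{Writing semigroup relations as equivalences between strings of modalities is a standard device; see \citet{kracht1999}. Simulating several modalities by one goes back to \citet{thomason1974}. Valuations indexed by words modulo a congruence, on which contexts act as shifts, are used to study variable sharing by \citet{slf2025}, whose congruence cancels double negations. In Lemma~\ref{lem:unequal} the congruence is that of an arbitrary presentation.} For $1\leq i\leq k$, let
\[
\varphi_i=\Diamond\big(\Diamond\mu_i\land\Diamond(r\land\mnot\mu_i)\big),\qquad F_{s_i}=\varphi_i^\sharp.
\]
For longer words, let $F_{s_iw}=F_{s_i}(F_w)$. Thus $F_{ww'}=F_w(F_{w'})$. Finally, let $C=(\Diamond\mu_0)^\sharp$, which contains only the atoms $p$ and $q$.

\begin{mdef}
The set $\Gamma(\Pi,u,v)$ consists of
\begin{itemize}
\item the formula $I\lor(F_y\leftrightarrow F_z)$ for each relation $y=z$ of $\Pi$, and
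\item the formula $I\lor\den\big(F_u(C)\to F_v(C)\big)$.
\end{itemize}
\end{mdef}

\begin{lemma}\label{lem:equal}
If $u$ and $v$ are equal in the semigroup presented by $\Pi$, then $\logic{L}+\Gamma(\Pi,u,v)$ is not relevant.
\end{lemma}
\begin{proof}
Call this logic $\logic{L}'$, and write $A\equiv B$ when $A\leftrightarrow B\in\logic{L}'_I$. By Lemma~\ref{lem:cases}, $\equiv$ is a congruence. Since $r$ does not occur in $I$, the same lemma gives $F_y(A)\equiv F_z(A)$ for every relation $y=z$ and every formula $A$. Hence $F_w(C)\equiv F_{w'}(C)$ whenever $w'$ comes from $w$ by applying a relation to a subword. By transitivity, $F_u(C)\equiv F_v(C)$. So $\logic{L}'$ contains $I\lor(F_u(C)\to F_v(C))$, and Lemma~\ref{lem:denial}(iii) applies.
\end{proof}

\begin{lemma}\label{lem:unequal}
If $u$ and $v$ are distinct in the semigroup presented by $\Pi$, then $\logic{L}+\Gamma(\Pi,u,v)$ is relevant.
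\end{lemma}
\begin{proof}
Let $T$ be that semigroup with an identity $1$ adjoined. We build a graph whose points are the elements $g\in T$, the pairs $(g,i)$ with $g\in T$ and $1\leq i\leq k$, and markers $m_0,\dots,m_k$. There are edges
\begin{itemize}
\item from $m_{i+1}$ to $m_i$, for $0\leq i<k$,
\item from $g$ to each $(g,i)$,
\item from $(g,i)$ to $m_i$ and to $gs_i$, and
\item from the element of $T$ named by $u$ to $m_0$.
\end{itemize}
An infinite walk starts from every point that is not a marker. So for $0\leq i\leq k$, the formula $\mu_i$ holds at $m_i$ alone. For $i\geq1$, it follows that $\Diamond\mu_i\land\Diamond(r\land\mnot\mu_i)$ holds at exactly those points $(g,i)$ for which $r$ holds at $gs_i$. The only predecessor of $(g,i)$ is $g$, so
\[
\varphi_i[Z]=\{g\in T: gs_i\in Z\}.
\]
Let $M$ code this graph, and fix a critical assignment. By Lemma~\ref{lem:translation} and induction on $w$,
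\[
F_w(x)=\big[\{g\in T: gw\in Z_x\}\big]
\]
for every nonempty word $w$ and every $x\in M$. So if $y=z$ is a relation of $\Pi$, then $F_y(x)=F_z(x)$ for all $x$, and $F_y\leftrightarrow F_z$ is designated.

Now $Z_C$ is the set of predecessors of $m_0$, and its only member in $T$ is the element named by $u$. So $1$ belongs to $\{g\in T:gu\in Z_C\}$ but not to $\{g\in T:gv\in Z_C\}$. Thus $F_u(C)\not\leq F_v(C)$, and $F_u(C)\to F_v(C)$ is undesignated.

The critical assignment was arbitrary, so $\Gamma(\Pi,u,v)\subseteq\Log(M)$ by Lemma~\ref{lem:denial}(i) and (ii). By C1, $\logic{L}+\Gamma(\Pi,u,v)$ is contained in a relevant logic and is therefore relevant.
\end{proof}

\begin{theorem}\label{thm:undecidable}
Let $\logic{L}_0$ be any logic contained in \logic{E} or in \logic{RW}. The problem of determining, given a finite set of formulas $\Gamma$, whether $\logic{L}_0+\Gamma$ is relevant is undecidable. If $\logic{L}_0$ is recursively enumerable, the problem is $\Pi^0_1$-complete. For \logic{E} and \logic{RW} themselves, this holds even when $\Gamma$ consists of one formula in three atoms.
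\end{theorem}
\begin{proof}
Choose $\logic{L}\in\{\logic{E},\logic{RW}\}$ containing $\logic{L}_0$, and let $\mathit{Ax}$ be the finite set obtained by writing its axiom schemes with atoms. Then
\[
\logic{L}_0+(\mathit{Ax}\cup\Gamma(\Pi,u,v))=\logic{L}+\Gamma(\Pi,u,v).
\]
The set $\Gamma(\Pi,u,v)$ is computable from $\Pi$, $u$, and $v$. So Lemmas~\ref{lem:equal} and~\ref{lem:unequal} give a many-one reduction of the complement of the word problem to our problem, which is thus $\Pi^0_1$-hard. If $\logic{L}_0$ is recursively enumerable, we can enumerate $\logic{L}_0+\Gamma$ in search of an irrelevant conditional, so the problem is in $\Pi^0_1$. For the last claim, replace $\Gamma(\Pi,u,v)$ by the conjunction of its members.
\end{proof}

\begin{cor}
Among \logic{B}, \logic{DW}, \logic{DJ}, \logic{DK}, \logic{DL}, \logic{TW}, \logic{EW}, \logic{RW}, \logic{T}, \logic{E}, and \logic{R}, the only logic over which it is decidable whether finitely many new axioms preserve variable sharing is \logic{R}.
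\end{cor}
\begin{proof}
Each of the others is contained in \logic{E} or \logic{RW}. The union of a chain of relevant logics is a relevant logic, so by Zorn's lemma every relevant logic is contained in a maximal one. Hence, by the theorem of \citet{swirydowicz1999}, $\logic{R}+\Gamma$ is relevant just in case one of two fixed finite matrices validates all of $\Gamma$.
\end{proof}

\noindent This division is not explained by the decidability of the base logic. \logic{R} is undecidable \citep{urquhart1984}, while \logic{RW} is decidable \citep{brady1990}.

\subsection{Finite Matrices Are Not Enough}

A proof of variable sharing in Belnap's style exhibits a finite matrix $M$ such that $\Log(M)$ is a relevant logic containing the logic of interest. We now give a particular logic for which there is no such proof.

Let $\Pi_0$ have the generators $s_1,s_2,s_3$ and the relations $s_1s_2=s_3$ and $s_3s_i=s_i$, $s_is_3=s_i$ for $i=1,2,3$. This presents the bicyclic monoid, with $s_3$ as its identity.

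\begin{theorem}\label{thm:finite}
The finitely axiomatized logic $\logic{L}+\Gamma(\Pi_0,s_2s_1,s_3)$ is relevant. In every relevant logic containing it, there are infinitely many pairwise inequivalent formulas in $p$ and $q$. In particular, no relevant logic containing it is the logic of a finite matrix.
\end{theorem}
\begin{proof}
On the natural numbers, interpret $s_1$ as $n\mapsto\max(n-1,0)$, $s_2$ as the successor function, and $s_3$ as the identity. Under composition these functions satisfy the relations of $\Pi_0$, but $s_2s_1\neq s_3$. So the logic is relevant by Lemma~\ref{lem:unequal}.

Let $\logic{L}'$ be an extension of it with only finitely many formulas in $p,q$ up to provable equivalence. Write $A\equiv B$ when $A\leftrightarrow B\in\logic{L}'_I$. Since $\logic{L}'\subseteq\logic{L}'_I$, the set of $\equiv$-classes of formulas in $p,q$ is finite. As in Lemma~\ref{lem:equal}, the maps $A\mapsto F_{s_i}(A)$ induce functions $f_1,f_2,f_3$ on this set that satisfy the relations of $\Pi_0$.

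Let $Y$ be the image of $f_3$. All three functions take their values in $Y$, and $f_1f_2=f_3$ is the identity on $Y$. Since $Y$ is finite, $f_2f_1$ is also the identity on $Y$. So $f_2f_1=f_2f_1f_3=f_3$. It follows that $F_{s_2s_1}(C)\equiv F_{s_3}(C)$, and by Lemma~\ref{lem:denial}(iii) $\logic{L}'$ is not relevant.

For the last claim, suppose an extension is the logic of a finite matrix. That matrix has only finitely many binary term functions. If $A$ and $B$ define the same one, then $A\leftrightarrow B$ is valid because $A\leftrightarrow A$ is. So the preceding argument applies.
\end{proof}

\subsection{There Are Continuum Many Maximal Relevant Logics}

Call two logics \emph{incompatible} when no relevant logic contains both. Lemma~\ref{lem:denial} produces incompatible logics from any two graphs that differ over whether some variable-free modal formula is true anywhere.

\begin{theorem}\label{thm:maximal}
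Every logic contained in \logic{E} or in \logic{RW} has exactly $2^{\aleph_0}$ maximal relevant extensions.
\end{theorem}
\begin{proof}
There are only $2^{\aleph_0}$ sets of formulas, and every relevant logic is contained in a maximal one. So it suffices to find $2^{\aleph_0}$ pairwise incompatible relevant extensions of \logic{L}.

For each $\Theta\subseteq\mathbb{N}$, form a graph with points $m_0,m_1,\dots$ and an edge from each $m_{n+1}$ to $m_n$. For each $n\in\Theta$, add a point $e_n$ with an edge to itself and an edge to $m_n$. Let $M_\Theta$ code this graph. By C1, $\Log(M_\Theta)$ is a relevant extension of \logic{L}.

The formula $\mu_n$ holds at $m_n$ alone. So $\chi_n=\Diamond\mu_n\land\mnot\mu_{n+1}$ holds at $e_n$ if $n\in\Theta$, and holds nowhere if $n\notin\Theta$. Let $A_n$ be $\chi_n^\sharp\to\zero$. By Lemma~\ref{lem:translation}, at every critical valuation in $M_\Theta$ the formula $A_n$ is designated exactly when $n\notin\Theta$. So by Lemma~\ref{lem:denial}(i) and (ii), $\Log(M_\Theta)$ contains $I\lor A_n$ for $n\notin\Theta$ and $I\lor\den(A_n)$ for $n\in\Theta$. By Lemma~\ref{lem:denial}(iii), distinct sets $\Theta$ give incompatible logics.
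\end{proof}

\section{Conclusion}\label{sec:conclusion}

Over \logic{R}, variable sharing comes down to two finite tables. We have shown that this depends on having both assertion (A15) and the contraction principles (A11 and A12). Over \logic{E}, over \logic{RW}, and over everything weaker, variable sharing is undecidable, cannot always be verified by a finite matrix, and admits continuum many maximal logics.

This bears on the proposal to define relevant logics by variable sharing. By Theorem~\ref{thm:undecidable}, the finite axiom systems that meet the definition cannot be effectively listed, even if we consider only those that contain \logic{E}. So any sound method for establishing relevance whose proofs can be mechanically checked will miss some of them, whether it uses matrices or anything else.

Several questions remain. One is what happens over \logic{R} without distribution, where our proof of Lemma~\ref{lem:cases} is unavailable. Another concerns the implication--negation fragments, since our codings rely on both $\land$ and $\lor$. Finally, one can ask whether the depth relevance of \citet{brady1984} is decidable for finitely axiomatized extensions of \logic{B}. Our reduction does not settle this, because every logic it produces contains A9, which already violates depth relevance.

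\end{document}
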